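# When more data stop misleading a Bayesian: eventual monotonicity and sharp asymptotics of expected posteriors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hart and Rinott showed that the expected posterior of a false parameter can rise and fall many times as the sample grows. They proved that it eventually decreases for one-parameter exponential families with a positive continuous prior density, and conjectured that their analysis extends to other models. We prove that with continuous data eventual decrease holds for *every* prior, under Wald-type conditions that allow infinite-dimensional and misspecified models and composite hypotheses. It also holds for every prior on a regular one-parameter exponential family. It fails for a real-analytic model with three outcomes and a uniform prior. We find the exact exponential rate in general and sharp asymptotics in nondegenerate parametric models.

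## 1. Introduction

The posterior probability of the true parameter increases on average with each observation [FK, HR1]. Hart and Rinott [HR2] asked what happens to a false parameter. They showed that its expected posterior can have many local maxima in the sample size $n$, even for coin tosses. Must this behaviour stop?

**Previous results.** The best answer I know is in [HR2]. For a one-dimensional exponential family with a positive continuous prior density on an interval, the expected posterior is asymptotic to $C\sqrt n\,B^{2n}$, where $B$ is the Bhattacharyya coefficient of the true and false laws. It is therefore eventually decreasing. For three conjugate pairs it is log-concave, at least eventually. Hart and Rinott conjectured that their analysis extends beyond exponential families, for instance to settings where the Bernstein–von Mises theorem applies.

At the *true* parameter, asymptotics for smooth models go back to Clarke and Sun [CS]; see also [CY]. For false hypotheses there are exponential upper bounds [Sc] and almost-sure rates [Sh]. Exact exponents are known for related testing and decision problems [Ch, LLY, PL]. Exponential rates alone do not compare consecutive sample sizes.

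**New results.**

- The main result, Theorem 2, is a ratio limit theorem that gives eventual decrease for arbitrary priors. The prior may be discrete, singular or nonparametric, and no asymptotic formula for the expected posterior is needed.
- Theorem 1 identifies the exponent. The Hart–Rinott value $B^2$ is correct exactly when the model contains the normalized geometric mean of the two laws.
- Theorem 3 gives sharp asymptotics. In dimension $d$ the power of $n$ is $(d-k+1)/2$, where $k$ counts competing explanations of the misleading samples. When $k=1$ it also gives eventual log-concavity.
- Theorem 4 shows that Bernstein–von Mises regularity does not imply eventual decrease. The conjecture is thus false in that generality.

## 2. Setting and results

The sample space $\mathcal X$ is Polish and carries a $\sigma$-finite measure $\nu$ of full support. The parameter space $\Theta$ is a locally compact separable metric space. The densities $p_\theta(x)$ are positive, jointly continuous, and distinct for distinct $\theta$. The data are i.i.d. from a law $P$ with positive density $p$, not necessarily in the model.

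We always assume one of the following.

**(W) Wald-type conditions** (cf. [Wa]). For each compact $C\subset\Theta$ and each $t>0$,
$$E_P\sup_{\theta,\theta'\in C}(p_\theta/p_{\theta'})^t<\infty .$$
If $\Theta$ is not compact, then also $p_\theta(x)\to0$ for each $x$ as $\theta$ leaves compact sets, and $E_P\sup_\theta(p_\theta/p_{\theta_*})^s<\infty$ for some $\theta_*$ and $s>0$.

**(E) Subsets of exponential families.** Here $p_\theta=e^{\theta\cdot T-\Lambda(\theta)}$ is a minimal exponential family with open natural parameter space $N\subset\mathbb R^m$, $\Theta$ is any relatively closed subset of $N$, and $p=p_b$ for some $b\in N$.

Both conditions pass to closed subsets. So **the prior $\Pi$ is arbitrary, and we take $\Theta$ to be its support.**

Condition (W) covers the normal, Cauchy, Student, logistic and Laplace location models. It also covers infinite-dimensional models, such as all normal location mixtures with mixing law on a fixed bounded interval. Condition (E) covers curved exponential families.

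We say that **the data are continuous** if any two points of $\mathcal X$ are joined by a path $\gamma$ along which each $\log p_\theta$ is absolutely continuous, with $\theta\mapsto(\log p_\theta\circ\gamma)'$ continuous into $L^1[0,1]$. This holds if $\mathcal X$ is a connected manifold and $\nabla_x\log p_\theta(x)$ is jointly continuous. It holds in all the location and mixture models just listed.

Put
$$Z_n(a)=E_P\,\frac{\prod_{i\le n}p_a(X_i)}{\int\prod_{i\le n}p_\theta(X_i)\,\Pi(d\theta)},\qquad 
\psi_n(A)=E_P\,\Pi(A\mid X_1,\dots,X_n)=\int_AZ_n\,d\Pi .$$
The sequence studied in [HR2] is $Z_n(a)$ times the prior mass or density at $a$.

Call $a\in\Theta$ *false* if $E_P\log(p_\theta/p_a)>0$ for some $\theta$. When $P=P_b$ with $b\in\Theta$, this means $a\ne b$. Call a Borel set $A$ *admissible* if $\Pi(A)>0$ and, in case (E), $A$ is relatively compact.

For compactly supported probability measures $\mu$ on $\Theta$, define
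$$g_\mu=\exp\int\log p_\theta\,\mu(d\theta),\qquad W(\mu)=\int\frac{p\,p_a}{g_\mu}\,d\nu,\qquad w(a)=\inf_\mu W(\mu).$$
Let $w(A)$ be the $\Pi$-essential supremum of $w$ on $A$. Write $D$ for Kullback–Leibler divergence.

**Theorem 1 (the exponent).** *The infimum is attained, and all minimizers give the same function $g=g_\mu$. We have*
$$-\log w(a)=\min_{R:\,D(R\|P)<\infty}\Big\{D(R\|P)+\sup_\theta E_R\log\frac{p_\theta}{p_a}\Big\},\tag{1}$$
*and the unique minimizer $Q$ has density $q=p\,p_a/(w(a)g)$. The function $w$ is continuous, $0<w\le1$, and $w(a)<1$ exactly when $a$ is false. Moreover,*
$$Z_n(a)^{1/n}\to w(a)\ \text{ locally uniformly},\qquad \psi_n(A)^{1/n}\to w(A)\ \text{ for admissible }A.$$
*With $B=\int\sqrt{p\,p_a}\,d\nu$, we have $w(a)\ge B^2$, with equality exactly when $\sqrt{p\,p_a}/B$ is in the model.*

The samples that dominate $Z_n(a)$ look like samples from $Q$. Their best explanations form the *contact set*
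$$K(a)=\operatorname*{arg\,max}_{\theta\in\Theta}E_Q\log(p_\theta/p_a).$$
We shall see that it is compact and carries every minimizing $\mu$.

**Theorem 2 (eventual monotonicity).** *Let $a$ be false, and let $A$ be an admissible set whose closure consists of false points.*

*(i) If the data are continuous, then*
$$\frac{Z_{n+1}(a)}{Z_n(a)}\to w(a)<1,\qquad \frac{\psi_{n+1}(A)}{\psi_n(A)}\to w(A)<1 .$$

*(ii) On any sample space, the first limit holds if $|K(a)|=1$. If $P$ is in the model and $|K(a)|\le2$, then $\limsup Z_{n+1}(a)/Z_n(a)<1$. The same statements hold for $\psi_n(A)$ when the respective condition holds throughout $\bar A$.*

*In all these cases the expected posterior is strictly decreasing from some $n$ on.*

In a one-parameter exponential family, $E_Q\log(p_\theta/p_a)$ is strictly concave in the natural parameter. It takes each value at most twice, so $|K(a)|\le2$ for every prior. In particular, the coin-tossing oscillations of [HR2] stop for every prior on $(0,1)$.

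For sharp asymptotics we assume the following nondegeneracy condition at $a$.

**(R)** The contact set is $\{\theta_1,\dots,\theta_k\}$, and:

- A minimizer is $\mu=\sum\lambda_j\delta_{\theta_j}$ with all $\lambda_j>0$. The vector $V=(\log(p_{\theta_j}/p_{\theta_k}))_{j<k}$ has nonsingular covariance $\Sigma$ under $Q$.
- A neighbourhood of $\theta_j$ is identified with an open ball in $\mathbb R^{d_j}$. There $\Pi$ has a continuous density, with value $\varpi_j>0$ at $\theta_j$. We allow $d_j=0$, an isolated atom of mass $\varpi_j$.
- On these balls $\log p_\theta(x)$ is $C^2$ in $\theta$. Its first two derivatives are bounded by a function $H(x)$ with $E_Qe^{tH}<\infty$ for some $t>0$. The matrices $J_j=-E_Q\nabla^2\log p_{\theta_j}$ are positive definite.

Let $\Xi$ be the $Q$-covariance of the stacked scores $(\nabla\log p_{\theta_j})_{j\le k}$ after subtracting their linear regression on $V$. Let $\xi=(\xi_j)\sim N(0,\Xi)$ and $\zeta_j=\frac12\xi_j^\top J_j^{-1}\xi_j$.

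Fix $\alpha\in\operatorname{supp}V$, and let $G\subset\mathbb R^{k-1}$ be the closed group generated by $\operatorname{supp}V-\alpha$. Normalize its Haar measure so that large balls have asymptotically their Lebesgue volume. With $u_k=0$, put
$$\Phi(u,\xi)=\frac{\exp\sum_j\lambda_ju_j}{\sum_j\exp(u_j+\zeta_j)},\qquad \Psi(u)=\int_GE\,\Phi(u+v,\xi)\,dv .$$
Since $\Phi\le e^{-c|u|}$ for some $c>0$, $\Psi$ is a positive continuous function on the torus $\mathbb R^{k-1}/G$. Finally, put
$$c_{j,n}=\varpi_j(2\pi/n)^{d_j/2}(\det J_j)^{-1/2},\qquad \beta_n=\big(\log(c_{j,n}/c_{k,n})\big)_{j<k}.$$

**Theorem 3 (sharp asymptotics).** *Under (R),*
$$Z_n(a)\sim\frac{w(a)^n\prod_jc_{j,n}^{-\lambda_j}}{(2\pi n)^{(k-1)/2}\sqrt{\det\Sigma}}\;\Psi(n\alpha+\beta_n).\tag{2}$$
*Thus $Z_n(a)\asymp n^{(\sum\lambda_jd_j-k+1)/2}\,w(a)^n$. If $G=\mathbb R^{k-1}$, then $\Psi$ is the constant*
$$\prod_j\Gamma(\lambda_j)\cdot\det\big(I+\Xi\operatorname{diag}(\lambda_jJ_j^{-1})\big)^{-1/2}.$$
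*If $k=1$ and $d=d_1\ge1$, then $Z_n(a)$ is eventually strictly log-concave:*
$$\frac{Z_{n-1}(a)Z_{n+1}(a)}{Z_n(a)^2}=1-\frac{d+o(1)}{2n^2}.\tag{3}$$

For example, take a $d$-dimensional exponential family with a positive continuous prior density near $\theta_1=(a+b)/2$. Then $Q=P_{\theta_1}$, $k=1$, and $\Xi=J_1$ is the Fisher information. Formula (2) becomes
$$Z_n(a)\sim\varpi_1^{-1}\sqrt{\det J_1}\,(n/4\pi)^{d/2}B^{2n}.$$
For $d=1$ this is the formula of [HR2], and for $d>1$ it has the power they predicted.

**Theorem 4 (endless oscillation).** *For every $L$ there is an identifiable real-analytic one-parameter model on three outcomes, with positive Fisher information, a uniform prior, $P$ in the model, and a false $a$ with $|K(a)|=3$, such that*
$$\lim_{m\to\infty}Z_{3m}(a)/Z_{3m-1}(a)>L .$$

So the bound $|K|\le2$ in Theorem 2(ii) is sharp, and continuity of the data cannot be dropped from Theorem 2(i).

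## 3. The dominant law and the exponent

Fix $a$. Call a sequence of events *rare* if its $Q^n$-probability is $O(e^{-cn})$ for some $c>0$. "Having an exponential moment" means having one of some positive order.

**Lemma 5.** *There is a compactly supported $\mu$ with $w=W(\mu)<\infty$ such that, for*
$$g=g_\mu,\qquad q=\frac{p\,p_a}{wg},\qquad h_\theta=\log\frac{p_\theta}{g},\qquad S_n(\theta)=\sum_{i\le n}h_\theta(X_i),$$
*the following hold.*

*(S1) $E_Qh_\theta\le0$ for all $\theta$.*

*(S2) For compact $C$, $\sup_C|h_\theta|$ has an exponential moment under $Q$. The modulus of continuity $\omega_\delta(x)$ of $\theta\mapsto h_\theta(x)$ on $C$ satisfies $E_Qe^{t\omega_\delta}\to1$ as $\delta\to0$, for every $t$.*

*(S3) For some compact $C_0$ and some $c>0$, the events $\{\sup_{\theta\notin C_0}S_n(\theta)>-cn\}$ are rare.*

*Proof under (W).* Let $\ell_\theta=\log(p_\theta/p_a)$. By Cauchy–Schwarz, $E_P\sup_\theta e^{s\ell_\theta}<\infty$ for some $s>0$. Hence $\kappa=E_P\sup_\theta\ell_\theta$ is finite. By dominated convergence, choose a compact $C_0\ni a$ such that $\bar\ell=\sup_{\theta\notin C_0}\ell_\theta$ satisfies $E_Pe^{s\bar\ell}<e^{-\kappa}$. If $\Theta$ is compact, take $C_0=\Theta$.

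The functional $W(\mu)=E_P\exp(-\int\ell_\theta\,d\mu)$ is weakly continuous on probability measures on $C_0$. Let $\mu$ minimize it there. The ratio $q/p$ has all moments under $P$, so Cauchy–Schwarz and dominated convergence give (S2).

For $\theta\in C_0$,
$$w\le W((1-\varepsilon)\mu+\varepsilon\delta_\theta)=wE_Qe^{-\varepsilon h_\theta}.$$
Differentiating at $\varepsilon=0$ gives (S1) on $C_0$. Since $h_a=\log(wq/p)$, it follows that $D(Q\|P)\le-\log w$. Jensen's inequality gives $-\log w\le\kappa$. The entropy inequality now yields
$$sE_Q\bar\ell\le D(Q\|P)+\log E_Pe^{s\bar\ell}<0 .$$
Thus $\sup_{\theta\notin C_0}h_\theta=\bar\ell+h_a$ has negative $Q$-mean, and its positive part has an exponential moment. This gives the rest of (S1), and Chernoff's bound gives (S3).

*Proof under (E).* Let $\Lambda^*$ be the convex conjugate of $\Lambda$, and let $\Lambda_\Theta^*(t)=\sup_{\theta\in\Theta}(\theta\cdot t-\Lambda(\theta))$. Both are finite on the open set $\nabla\Lambda(N)$. The closed convex function
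$$\Lambda^*(t)+\Lambda^*_\Theta(t)-(a+b)\cdot t$$
is at least $\Lambda^*(t)-b\cdot t-\Lambda(a)$. This tends to infinity with $|t|$ because $b$ is interior to $N$. So there is a minimizer $t_*$.

By the sum rule [Ro, Theorem 23.8], $a+b-\eta\in\partial\Lambda^*_\Theta(t_*)$ for some $\eta\in\partial\Lambda^*(t_*)$. The latter inclusion means that $\eta\in N$ and $t_*=\nabla\Lambda(\eta)$.

Uniformly for $t$ in a small ball about $t_*$, we have $\theta\cdot t-\Lambda(\theta)\to-\infty$ as $\theta$ leaves compact subsets of $N$. Indeed, this quantity is at most $\Lambda^*(t+\delta\theta/|\theta|)-\delta|\theta|$, and $\Lambda\to\infty$ at the boundary of $N$ by Fatou's lemma.

Near $t_*$, therefore, $\Lambda^*_\Theta$ is the maximum of a compact family of affine functions. Its subdifferential at $t_*$ is the convex hull of the maximizing $\theta$. Write $a+b-\eta=\int\theta\,d\mu$, with $\mu$ finitely supported on these maximizers. Then $Q=P_\eta$ and
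$$E_Qh_\theta=\theta\cdot t_*-\Lambda(\theta)-\Lambda^*_\Theta(t_*)\le0.$$
Property (S2) follows because $|T|$ has an exponential moment and $\omega_\delta\le\delta|T|+o(1)$. Property (S3) follows because the sample mean of $T$ lies in the small ball outside a rare event. ∎

Since $\int h_\theta\,d\mu=0$, the lemma shows that $K=K(a)=\{\theta:E_Qh_\theta=0\}$ is compact and contains $\operatorname{supp}\mu$.

We use the following uniform law of large numbers. Suppose $f_\theta(x)$ is continuous in $\theta$ on a compact set and $\sup_\theta|f_\theta|$ has an exponential moment. Then, for each $\varepsilon>0$,
$$\Big\{\sup_\theta\Big|\frac1n\sum_{i\le n}f_\theta(X_i)-E_Qf_\theta\Big|>\varepsilon\Big\}\quad\text{is rare.}\tag{4}$$
To prove it, apply Chernoff's bound to the functions in a finite net and to the modulus of continuity.

To obtain local uniformity, we let the hypothesis move. For $a_n\to a$ and an open set $U\supset K$, define
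$$Y_n^U=\frac{e^{S_n(a_n)-S_n(a)}}{\int_Ue^{S_n(\theta)}\,\Pi(d\theta)},\qquad\text{so that}\qquad Z_n(a_n)=w^nE_QY_n^\Theta .$$
Let $\widetilde Q_n$ be the probability law proportional to $Y_n^U\,dQ^n$, with expectation $\widetilde E_n$. Part (c) below is a conditional limit theorem in the spirit of Csiszár [Cs].

**Lemma 6.**

*(a) $E_QY_n^U=e^{o(n)}$. If the events $E_n$ are rare, then $E_Q[Y^U_n;E_n]$ and $\widetilde Q_n(E_n)$ are exponentially small.*

*(b) For some $c>0$, the posterior mass of $U^c$ is at most $e^{-cn}$ outside a rare event, and $Z_n(a_n)=w^nE_QY_n^U\,(1+O(e^{-cn}))$.*

*(c) For bounded measurable $\chi_1,\dots,\chi_l$ and uniformly bounded symmetric statistics $T_n$,*
$$\widetilde E_n\Big[T_n\prod_{i\le l}\chi_i(X_i)\Big]-\widetilde E_n[T_n]\prod_{i\le l}E_Q\chi_i\to0 .$$

*Proof.* (a) Let $C$ be a compact neighbourhood of $K\cup\{a\}$. Take $\delta$ so small that the $\delta$-balls centred in $K$ lie in $U\cap C$. By compactness their prior masses are at least some $\kappa_\delta>0$.

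Since $\int S_n\,d\mu=0$, some $\theta\in K$ has $S_n(\theta)\ge0$. Integrating over its ball gives, for large $n$,
$$Y_n^U\le\kappa_\delta^{-1}\exp\Big(2\sum_{i\le n}\omega_\delta(X_i)\Big).$$
Letting $\delta\to0$ in (S2), we obtain $E_Q(Y_n^U)^2\le e^{o(n)}$.

Conversely, (S1), (S3) and (4) show that $Y_n^U\ge e^{-\varepsilon n}$ with probability tending to one, for every $\varepsilon>0$. These two bounds and Cauchy–Schwarz prove (a).

(b) The continuous function $E_Qh_\theta$ is negative on the compact set $C_0\setminus U$ and vanishes on $K$. By (4) and (S3), for a small $c>0$ and outside a rare event,
$$\int_{U^c}e^{S_n}d\Pi\le e^{-2cn},\qquad \int_Ue^{S_n}d\Pi\ge e^{-cn}.$$
Then $Y_n^U\le(1+e^{-cn})Y_n^\Theta$. Also $Y_n^\Theta\le Y_n^U$ always. Apply (a), decreasing $c$ if necessary.

(c) By exchangeability, replace $\prod\chi_i(X_i)$ by its average over tuples of distinct indices. This is the product of the empirical means, up to $O(1/n)$. By Hoeffding's inequality and (a), those means converge to $E_Q\chi_i$ in $\widetilde Q_n$-probability. ∎

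*Proof of Theorem 1.* For any compactly supported $\mu'$, Jensen's inequality and (S1) give
$$W(\mu')=wE_Q\exp\Big(-\int h_\theta\,d\mu'\Big)\ge w.\tag{5}$$
Equality forces $\int h_\theta\,d\mu'=0$, that is, $g_{\mu'}=g$. Thus $w=w(a)$, and $g$ is unique.

The expression in braces in (1) is at least
$$D(R\|P)+E_R\log(g/p_a)=D(R\|Q)-\log w,$$
and it equals $-\log w$ at $R=Q$. This proves (1). Both terms in the braces are nonnegative, so $w\le1$, with equality exactly when $a$ is not false.

Cauchy–Schwarz and the arithmetic–geometric mean inequality give $B^2\le w\int g\,d\nu\le w$. Equality forces $\mu$ to be a point mass and $g\propto\sqrt{p\,p_a}$. Conversely, if $p_\theta=\sqrt{p\,p_a}/B$, then $W(\delta_\theta)=B^2$.

Lemma 6 gives $Z_n(a_n)^{1/n}\to w(a)$ whenever $a_n\to a$. Hence $w$ is continuous and the convergence is locally uniform. This also proves the claim for relatively compact $A$.

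For general $A$ under (W), fix a compact set $C_1$ with $\Pi(C_1)>0$, and put $r_C=\sup_{\theta\notin C}p_\theta/\inf_{\theta\in C_1}p_\theta$. A posterior probability is at most its $s$-th power for $0<s\le1$. Therefore
$$\psi_n(C^c)\le\Pi(C_1)^{-s}(E_Pr_C^s)^n .$$
For small $s$, $E_Pr_C^s\to0$ as the compact set $C$ exhausts $\Theta$. Consequently, for all sufficiently large $C$,
$$\psi_n(A)\sim\psi_n(A\cap C),\qquad w(A)=w(A\cap C).\tag{6}$$
The second assertion follows from the first, which shows that $w(A\cap C)$ stabilizes. ∎

## 4. Proof of Theorem 2

### Continuous data

We find $l$ observations and $l+1$ other observations that have almost the same effect on every posterior supported on $K$. Exchanging these blocks compares consecutive sample sizes. The comparison is inspired by the ratio limit theorems for random walks [CE, St1].

**Lemma 7.** *Suppose the data are continuous or $|K|=1$. For each $\varepsilon>0$ there are $l\ge0$, $y\in\mathcal X^l$ and $z\in\mathcal X^{l+1}$ with*
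$$\sup_{\theta\in K}\Big|\sum_{i=1}^{l+1}h_\theta(z_i)-\sum_{i=1}^lh_\theta(y_i)\Big|<\varepsilon .$$

*Proof.* If $K=\{\theta\}$, then $h_\theta\equiv0$ and $l=0$ works.

Suppose the data are continuous. By (4) there are points $x_1,\dots,x_m$ with $\sup_K|m^{-1}\sum_jh_\theta(x_j)|<\varepsilon/2$. Concatenate paths to obtain $\gamma:[1,m]\to\mathcal X$ with $\gamma(j)=x_j$.

The functions $u_\theta=h_\theta\circ\gamma$ are absolutely continuous; for the term $\log g$ this follows from Fubini's theorem. The set $\{u'_\theta:\theta\in K\}$ is compact in $L^1[1,m]$. With $F(t)=m^{-1}\#\{j:j>t\}\in[0,1]$, we have
$$\frac1m\sum_jh_\theta(x_j)=u_\theta(1)+\int_1^mF\,u_\theta'\,dt.\tag{7}$$

Divide each $[j,j+1]$ into many equal cells, and keep the initial fraction $F$ of each cell. As the mesh tends to zero, the indicator of the kept set converges to $F$ weak-* in $L^\infty$. These indicators are bounded, so the convergence is uniform on compact subsets of $L^1$.

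Thus, for suitable intervals $[s_i,t_i]$, $i\le l$, the quantity
$$u_\theta(1)+\sum_{i\le l}\big(u_\theta(t_i)-u_\theta(s_i)\big)$$
is within $\varepsilon/2$ of (7) for all $\theta\in K$. Take $y_i=\gamma(s_i)$, $z_i=\gamma(t_i)$ and $z_{l+1}=\gamma(1)$. ∎

Let $a_n\to a$, take $y,z$ from the lemma, and put $\phi(\theta)=\sum_ih_\theta(y_i)$. By joint continuity and compactness, there are an open $U\supset K$ and product neighbourhoods $O_l\ni y$, $O_{l+1}\ni z$ with the following property. For $j\in\{l,l+1\}$, $x\in O_j$, $\theta\in U$ and large $n$,
$$\Big|\sum_{i\le j}h_\theta(x_i)-\phi(\theta)\Big|<\varepsilon,\qquad \Big|\sum_{i\le j}(h_{a_n}-h_a)(x_i)\Big|<\varepsilon .$$

Define both variables $Y^U_{n+j}$ using the same hypothesis $a_n$, and set
$$\mathcal G_n=E_Q\,\frac{e^{S_n(a_n)-S_n(a)}}{\int_Ue^{S_n+\phi}\,d\Pi}.$$
Then $E_Q[Y^U_{n+j};(X_1,\dots,X_j)\in O_j]$ is within a factor $e^{2\varepsilon}$ of $Q^j(O_j)\mathcal G_n$. By Lemma 6(b,c), the same expectation is asymptotic to $Q^j(O_j)\,w^{-n-j}Z_{n+j}(a_n)$.

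Cancel $Q^j(O_j)>0$ and divide the two cases. All limit points of $Z_{n+l+1}(a_n)/Z_{n+l}(a_n)$ lie in $[we^{-4\varepsilon},we^{4\varepsilon}]$. The sequence $a_n$ and the number $\varepsilon$ were arbitrary, so
$$Z_{n+1}(a_n)/Z_n(a_n)\to w(a)\quad\text{whenever }a_n\to a.\tag{8}$$

### Two contact points

Let $P=P_b$ with $b\in\Theta$, and let $K=\{\theta',\theta''\}$ have two points, with densities $p',p''$. We claim that
$$\limsup_n Z_n(a_n)/Z_{n-1}(a_n)<1\quad\text{whenever }a_n\to a.\tag{9}$$
Suppose instead that $Z_{n-1}(a_n)/Z_n(a_n)\to L\le1$ along a subsequence.

Take $U$ relatively compact. Let $\rho_n$ be the posterior conditioned on $U$, regarded as a probability measure on $\bar U$. For such a measure $\rho$, put
$$r(\rho,x)=\Big(\int e^{-h_\theta(x)}\rho(d\theta)\Big)^{-1},\qquad \rho^x(d\theta)=r(\rho,x)e^{-h_\theta(x)}\rho(d\theta).$$
Using the same $a_n$ at both sample sizes,
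$$\rho_{n-1}=\rho_n^{X_n},\qquad \frac{Y^U_{n-1}}{Y^U_n}=\frac{p_a(X_n)}{p_{a_n}(X_n)}\,r(\rho_n,X_n).$$

By compactness and Lemma 6, along a further subsequence the $\widetilde Q_n$-law of $(\rho_n,X_n)$ converges to that of $(\rho,X)$. Here $X\sim Q$ is independent of $\rho=\sigma\delta_{\theta'}+(1-\sigma)\delta_{\theta''}$, where $\sigma\in[0,1]$ is random.

Since $\widetilde E_n[Y^U_{n-1}/Y^U_n]\to wL$, Fatou's lemma for convergence in law gives $L\ge E\,F(\sigma)$, where
$$F(\sigma)=\frac1wE_Q\,r(\rho,X)=E_Q\Big[\frac{p'p''}{p_ap_b}\cdot\frac q{\sigma p''+(1-\sigma)p'}\Big].$$
By Jensen's inequality and $E_Qh_{\theta'}=E_Qh_{\theta''}=0$,
$$\log F(\sigma)\ge-E_Qh_a-E_Qh_b+D\big(Q\,\|\,\sigma P''+(1-\sigma)P'\big).$$
All three terms are nonnegative. So $L\le1$ forces $Q=\sigma P''+(1-\sigma)P'$ almost surely, and $\sigma$ is deterministic. Moreover $0<\sigma<1$, because $E_Q\log(p'/p'')=0$ excludes $Q=P'$ and $Q=P''$.

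Let $\phi$ be a continuous function of probability measures on $\bar U$. Let $\chi\ge0$ be bounded, continuous and supported in a small ball of $\mathcal X$, with $E_Q\chi=1$. Then
$$\widetilde E_n\Big[\phi(\rho_{n-1})\chi(X_n)\frac{Y^U_{n-1}}{Y^U_n}\Big]=\frac{E_Q[\phi(\rho_{n-1})Y^U_{n-1}]}{E_QY^U_n}$$
does not depend on $\chi$. If the ball is small enough, the integrand on the left is bounded. Passing to the limit, $E_Q[\phi(\rho^X)r(\rho,X)\chi(X)]$ does not depend on $\chi$.

Shrinking the balls shows that $\phi(\rho^x)r(\rho,x)$ is constant in $x$. Taking first $\phi=1$ and then general $\phi$, we find that $\rho^x$ is constant in $x$. Since $0<\sigma<1$, the ratio $p'/p''$ is constant, so $p'=p''$. This contradiction proves (9).

### Composite hypotheses

By (6) we may assume that $\bar A$ is compact, and then $w(A)<1$. If (8) holds throughout $\bar A$, it holds uniformly there. The ratio $\psi_{n+1}(A)/\psi_n(A)$ is the average of $Z_{n+1}/Z_n$ under the probability measure proportional to $1_AZ_n\,d\Pi$. By Theorem 1, this measure concentrates on $\{w>w(A)-\varepsilon\}$ for every $\varepsilon>0$. So the ratio tends to $w(A)$.

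If (8) or (9) holds at each point of $\bar A$, compactness gives $\limsup_n\sup_{\bar A}Z_{n+1}/Z_n<1$. Averaging finishes the proof. ∎

## 5. Proof of Theorem 3

Under (R), both $V$ and the scores have $Q$-mean zero. Put
$$u^{(n)}=\sum_{i\le n}V(X_i)+\beta_n,\qquad \xi^{(n)}=\big(n^{-1/2}\nabla S_n(\theta_j)\big)_{j\le k},\qquad r=k-1.$$
We need a joint form of Stone's local limit theorem [St2], which we prove by the standard Fourier method.

**Lemma 8.** *Suppose $n\alpha+\beta_n\to\beta$ modulo $G$ along a subsequence. If $F$ is continuous and $|F(u,\xi)|\le Ce^{-c|u|}$, then along that subsequence*
$$(2\pi n)^{r/2}\sqrt{\det\Sigma}\;E_QF(u^{(n)},\xi^{(n)})\to\int_GE\,F(\beta+v,\xi)\,dv .$$

*Proof.* For $r=0$ this is the central limit theorem. Otherwise, let $m_n$ be the law of $(u^{(n)},\xi^{(n)})$ multiplied by $(2\pi n)^{r/2}\sqrt{\det\Sigma}$. Let $\varphi(s,t)$ be the joint characteristic function of $V$ and the scores.

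The set $G^\perp=\{s:|\varphi(s,0)|=1\}$ is the annihilator of $G$. It is discrete because $\Sigma$ is nonsingular. For $s_0\in G^\perp$ we have $\varphi(s_0+s,t)=e^{is_0\cdot\alpha}\varphi(s,t)$. Near the origin, $|\varphi(s,t)|\le e^{-c|s|^2+C|t|^2}$.

Define
$$\chi(u)=\prod_{j\le r}\Big(\frac{\sin^2u_j}{u_j^2}+\frac{\sin^2(u_j+1)}{(u_j+1)^2}\Big)\asymp\prod_{j\le r}\frac1{1+u_j^2}.$$
For each $y$, the function $f(u)=\chi(u)e^{iy\cdot u}$ has a compactly supported Fourier transform. Fourier inversion gives
$$\int f(u)e^{it\cdot\xi}\,dm_n=\Big(\frac n{2\pi}\Big)^{r/2}\sqrt{\det\Sigma}\int\hat f(s)\,e^{is\cdot\beta_n}\varphi(s,t/\sqrt n)^n\,ds .$$

The region away from $G^\perp$ contributes an exponentially small amount. Near each $s_0\in G^\perp$, substitute $s=s_0+s'/\sqrt n$, and use $\beta_n=O(\log n)$ and dominated convergence. The limit is
$$e^{-t^\top\Xi t/2}\sum_{s_0\in G^\perp}\hat f(s_0)e^{is_0\cdot\beta}=e^{-t^\top\Xi t/2}\int_Gf(\beta+v)\,dv,$$
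by Poisson summation.

By Lévy's continuity theorem, the finite measures $\chi\,m_n$ converge weakly to $\chi$ times the product of Haar measure on $\beta+G$ and $N(0,\Xi)$. Integrate the bounded continuous function $F/\chi$. ∎

*Proof of (2).* Take $a_n=a$ and fix $0<\eta\le1/2$. Choose small disjoint balls $U_j$ about the $\theta_j$, with union $U$. We can arrange that the prior density on $U_j$ lies between $(1-\eta)\varpi_j$ and $(1+\eta)\varpi_j$. By (4) we can also arrange that, outside a rare event,
$$(1-\eta)J_j\le-n^{-1}\nabla^2S_n(\theta)\le(1+\eta)J_j\qquad(\theta\in U_j).\tag{10}$$

On (10), Taylor's formula gives, for large $n$,
$$I_j^-(\xi^{(n)})\le\frac{\int_{U_j}e^{S_n}d\Pi}{c_{j,n}e^{S_n(\theta_j)}}\le I_j^+(\xi^{(n)}),$$
where
$$I_j^\pm(\xi)=(1\pm\eta)\frac{\sqrt{\det J_j}}{(2\pi)^{d_j/2}}\int\exp\Big(v\cdot\xi_j-\frac{1\mp\eta}2v^\top J_jv\Big)dv .$$
The integral is over $\mathbb R^{d_j}$ for $I_j^+$ and over $|v|\le1/\eta$ for $I_j^-$. Both functions are continuous and tend to $e^{\zeta_j}$ as $\eta\to0$. By the symmetry $v\mapsto-v$, both are bounded below by a positive constant independent of $\xi$ and $\eta$.

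Since $\sum\lambda_jS_n(\theta_j)=0$,
$$c_{j,n}e^{S_n(\theta_j)}=\exp\Big(u_j^{(n)}-\sum_i\lambda_iu_i^{(n)}\Big)\prod_ic_{i,n}^{\lambda_i}.$$
Hence, on (10), $Y_n^U\prod c_{j,n}^{\lambda_j}$ lies between the values at $(u^{(n)},\xi^{(n)})$ of
$$\Phi^\pm(u,\xi)=\frac{\exp\sum_j\lambda_ju_j}{\sum_je^{u_j}I_j^\pm(\xi)} .$$
These functions are at most $Ce^{-c|u|}$ uniformly in $\eta$, because all $\lambda_j>0$. They tend to $\Phi$ as $\eta\to0$.

The rare event is negligible by Lemma 6. Every subsequence has a further subsequence along which $n\alpha+\beta_n$ converges modulo $G$. Apply Lemma 8 to $\Phi^\pm$ along it, and then let $\eta\to0$. This proves (2).

If $G=\mathbb R^{k-1}$, substitute $y_j=e^{u_j+\zeta_j-\zeta_k}$. The Dirichlet integral gives
$$\int\Phi(u,\xi)\,du=e^{-\sum\lambda_j\zeta_j}\prod_j\Gamma(\lambda_j).$$
Its Gaussian expectation is the stated constant.

*Proof of (3).* Put $\theta_1=0$, so that $h_0=0$, and write $J=J_1$. Let $U$ be a ball of small radius $\delta$, chosen for (10) with $\eta=1/2$. Put $z_n=E_QY_n^U$. By Lemma 6(b), it suffices to prove (3) for $z_n$. Write $\Delta$ for the forward difference. We first show that
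$$n^{j-d/2}\Delta^jz_n\ \text{ has a finite limit }\gamma_j\qquad(j=0,1,2).\tag{11}$$
For $j=0$ this is (2), and $\gamma_0>0$.

Let $\langle\cdot\rangle$ denote the posterior average conditioned on $U$. For $j=1,2$, take fresh independent observations $X_1',\dots,X'_j$ from $Q$, and put
$$f(t)=\Big\langle\exp\sum_{i\le j}t_ih_\theta(X_i')\Big\rangle^{-1}.$$
Then $\Delta^jz_n=E_Q[Y_n^U\mathcal R_{n,j}]$. Here $\mathcal R_{n,j}$ is the mixed difference of $f$ over $\{0,1\}^j$, averaged over the fresh observations.

In each variable use
$$f|_{t_i=1}-f|_{t_i=0}=\partial_if|_{t_i=0}+\int_0^1(1-t_i)\,\partial_i^2f\,dt_i .$$
Each resulting term is a power of $f$ times a product of posterior moments weighted by $\exp\sum t_ih_\theta(X'_i)$. In each term, the factor $h_\theta(X_i')$ occurs either twice, or once with $t_i=0$. In the second case, averaging over $X_i'$ replaces that factor by $E_Qh_\theta$.

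Put $v=\sqrt n\,\theta$. Locally uniformly in $v$,
$$\sqrt n\,h_\theta(x)\to v\cdot\nabla h_0(x),\qquad nE_Qh_\theta\to-\tfrac12v^\top Jv .$$
On $U$, the left sides are bounded in absolute value by $|v|H(x)$ and $C|v|^2$. The weights tend to one and lie between $\exp(\pm\delta\sum H(X_i'))$. For small $\delta$, the exponential moment of $H$ and Hölder's inequality therefore give
$$n^j|\mathcal R_{n,j}|\le C\langle|v|^{2j}\rangle .$$

On (10), the proof of (2) gives $n^{-d/2}Y_n^U\le C$. On the same event, the posterior density of $v$ is at most $Ce^{-c|v|^2}$ for $|v|\ge C|\xi^{(n)}|$. Hence, on (10),
$$n^{j-d/2}Y_n^U|\mathcal R_{n,j}|\le C(1+|\xi^{(n)}|^{2j}).$$
The right side is uniformly integrable. The complement of (10) is negligible by Lemma 6(a), since $\mathcal R_{n,j}$ is bounded.

By (4), $S_n(v/\sqrt n)-v\cdot\xi^{(n)}+\frac12v^\top Jv\to0$ in probability, locally uniformly in $v$. Together with the bounds above, this shows that $n^{j-d/2}Y_n^U\mathcal R_{n,j}$ equals a fixed continuous function of $\xi^{(n)}$, up to an error tending to zero in probability. That function is a polynomial times $e^{-\zeta_1}$. The central limit theorem and uniform integrability now give (11).

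Summing differences from $n$ to $2n-1$ identifies the limits as $\gamma_1=\frac d2\gamma_0$ and $\gamma_2=(\frac d2-1)\gamma_1$. Therefore
$$z_nz_{n+2}-z_{n+1}^2=z_n\Delta^2z_n-(\Delta z_n)^2\sim-\frac d{2n^2}z_n^2,$$
which is (3). ∎

## 6. The counterexample and a phase transition

In both examples the log-likelihood ratios are bounded, locally uniformly in the parameters. By (5), checking (S1) therefore suffices to identify a minimizer.

### Proof of Theorem 4

Let $\mathcal X=\{0,1,2\}$, let $\Theta=\mathbb R/2\pi\mathbb Z$ carry the uniform prior, and fix $M>3$. Define
$$p_\theta(x)=\frac{\exp\big(r(\theta)\cos(\theta-2\pi x/3)\big)}{M(2+\cos3\theta)},$$
where $r(\theta)>0$ is chosen to make the total mass one.

As a function of $r$, the sum of the numerators is strictly convex and tends to infinity. At $r=0$ it has value $3$ and derivative $0$. So $r(\theta)$ is unique and even in $\theta$, and it is real-analytic by the implicit function theorem. The natural parameter $r(\theta)(\cos\theta,\sin\theta)$ traces an embedded curve in the trinomial family. The model is therefore identifiable with positive Fisher information, and it satisfies (W).

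Take the hypothesis $a=\pi/2$ and the truth $b=-\pi/2$. Then $p_ap_b\equiv1/(4M^2)$. Let $\mu$ be uniform on the points $\theta_j=\pi+2\pi j/3$, $j=0,1,2$. By symmetry these share one value $r_*$ of $r$. Hence $g\equiv1/M$, $Q$ is uniform, and
$$w=\frac3{4M},\qquad E_Qh_\theta=-\log(2+\cos3\theta)\le0 .$$
So $K=\{\theta_0,\theta_1,\theta_2\}$, with $\lambda_j=1/3$ and $J_j=9$.

Put $\tau=e^{-r_*/2}$. Then $\tau^2+2/\tau=M$, so $\tau\sim2/M$ as $M\to\infty$. If outcome $j$ occurs $n_j$ times, then
$$e^{S_n(\theta_j)}=\tau^{3n_j-n}.$$
The three values of $V$ are affinely independent. Thus (R) holds and $G$ is a lattice. Every centred function on $\mathcal X$ is linear in $V$, so $\Xi=0$. Also $\beta_n=0$. Formula (2) becomes
$$Z_n(a)\sim Cn^{-1/2}w^nF_n,\qquad F_n=\sum_v\frac1{\tau^{v_0}+\tau^{v_1}+\tau^{v_2}}.$$
The sum is over integer triples with sum zero and all entries congruent to $-n$ modulo $3$.

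There are $O(m)$ such triples with minimum $-m<0$, and each contributes at most $\tau^m$. Hence $F_0=\frac13+O(\tau^3)$. The leading terms of $F_2$ come from the permutations of $(1,1,-2)$ and $(4,-2,-2)$, giving $F_2=\frac92\tau^2+O(\tau^5)$. Therefore
$$\lim_{m\to\infty}\frac{Z_{3m}(a)}{Z_{3m-1}(a)}=\frac{wF_0}{F_2}\sim\frac M{72}\qquad(M\to\infty).$$
Choose $M$ large. ∎

The same limit holds if the prior is mixed with an atom at $a$, since this only changes $C$. It also holds for the uniform prior on the five points $a,b,\theta_0,\theta_1,\theta_2$, by (2) with $d_j=0$. In these versions, every third observation eventually multiplies the expected posterior *probability* of the false hypothesis by more than $L$.

### The Cauchy location model

Let $p_\theta(x)=1/[\pi(1+(x-\theta)^2)]$, with any positive continuous prior density on $\mathbb R$. Take the truth $b>0$ and the hypothesis $a=-b$. Put $w_0=(b^2+2)/(2b^2+2)$.

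**Proposition 9.** *If $b<\sqrt2$, then $Z_n(a)\sim C\sqrt n\,w_0^n$. If $b>\sqrt2$, then no minimizer of $W$ is a point mass, $w(a)<w_0$, and $Z_n(a)=O(w(a)^n)$.*

*Proof.* Try $\mu=\delta_0$. Residues give $W(\delta_0)=w_0$. For the corresponding law $Q$, and $f$ bounded and holomorphic on the closed upper half-plane, they also give
$$E_Qf=\gamma f(b+i)+\bar\gamma f(-b+i),\qquad \gamma=\frac12+\frac{ib}{2(b^2+2)} .$$
Since $\partial_\theta\log p_\theta(x)=2\operatorname{Re}(x-\theta+i)^{-1}$, we obtain
$$\frac d{d\theta}E_Qh_\theta=-\frac{2\theta\,[\theta^2+(b^2+4)(2-b^2)/(b^2+2)]}{[(\theta-b)^2+4]\,[(\theta+b)^2+4]} .$$
For $b<\sqrt2$, zero is the unique maximum and is nondegenerate. Theorem 3 applies with $k=1$.

For $b>\sqrt2$, $\delta_0$ violates (S1), so $w(a)<w_0$. The optimal $g$ is even, by uniqueness, so no point mass is optimal.

For the optimal $Q$, the function $E_Qh_\theta$ is real-analytic with compact zero set. Thus $K$ is finite, and $\mu$ has at least two atoms $\theta_1,\theta_2$. From $\int S_n\,d\mu=0$ we get $\max_KS_n\ge c|S_n(\theta_1)-S_n(\theta_2)|$.

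The derivative $\partial_\theta^2\log p_\theta$ is bounded. Integrating over an interval of length $n^{-1/2}$ centred at the maximizing point of $K$ therefore gives
$$Y_n^\Theta\le C\sqrt n\,e^{-c|S_n(\theta_1)-S_n(\theta_2)|}.$$
The proof of Lemma 8, applied to the single variable $h_{\theta_1}-h_{\theta_2}$, shows that the right side has bounded $Q$-expectation. ∎

So the factor $\sqrt n$ of [HR2] disappears even in the Cauchy model. Beyond the threshold no single member of the family gives the exponent, contrary to the heuristic in the appendix of [HR2]. By Theorem 2, the expected posterior is nevertheless eventually decreasing for every $b>0$.
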